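\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\bigskip}
\newcommand{\js}{\mathrm{js}}

\begin{document}

\title{Large joints by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r\geq s\geq2$ and $n\geq r^{4}$. We prove that if a graph of order $n$
has at least as many $s$-cliques as the $r$-partite Tur\'{a}n graph of order
$n$, and is not that graph, then one of its edges lies in more than
$n^{r-1}/(3r^{r+2})$ cliques of order $r+1$. This sharpens a theorem of
Bollob\'{a}s and Nikiforov. The proof is a short, self-contained double
count and needs no stability theorem.\medskip

\textbf{Keywords: }\textit{joint; clique; Tur\'{a}n graph; Moon--Moser
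inequality}
\end{abstract}

\section*{Introduction}

Our notation is that of \cite{Bol98}. Thus $\Gamma(v)$ is the neighborhood of
a vertex $v$, the number of $j$-cliques of a graph $G$ is $k_{j}(G)$, and
$T_{r}(n)$ is the Tur\'{a}n graph with $n$ vertices and $r$ classes. The
\emph{jointsize} $\js_{r+1}(G)$ is the largest number of $(r+1)$-cliques of
$G$ that have an edge in common.

Bollob\'{a}s and Nikiforov \cite{BoNi10} gave the following sufficient
condition for a large jointsize.\medskip

\emph{Suppose that $r\geq s\geq2$ and $n>r^{8}$. Every graph $G\neq T_{r}(n)$
of order $n$ with $k_{s}(G)\geq k_{s}(T_{r}(n))$ satisfies}
\begin{equation}
\js_{r+1}(G)>\frac{n^{r-1}}{(4r)^{r+6}}. \label{old}
\end{equation}
(In the journal version of \cite{BoNi10} the denominator is $r^{2r+12}$.)
\medskip

The case $s=2$ is much older. Erd\H{o}s obtained a bound of order $n^{r-1}$,
first for $r=2$ in \cite{Erd62} and then for all $r$ in \cite{Erd69};
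Bollob\'{a}s and Nikiforov \cite{BoNi08} improved it to $n^{r-1}/r^{r+5}$.
Still for $s=2$, Conlon, Fox and Sudakov \cite{CFS20} used a stability
argument to find the best constant for graphs with $o(n^{r+1})$ cliques of
order $r+1$.

For general $s$ we know of no proof other than that in \cite{BoNi10}. There a
theorem of Bollob\'{a}s \cite{Bol76} reduces the problem to $s=r$, and the
Moon--Moser inequality \cite{MoMo62} shows that a counterexample has many
edges. The stability theorem for joints from \cite{BoNi08}, which itself rests
on the case $s=2$ and on the Andr\'{a}sfai--Erd\H{o}s--S\'{o}s theorem, then
gives a large induced $r$-partite subgraph. Finally, the cliques through the
remaining vertices are estimated and Zykov's theorem \cite{Zyk49} is applied.

The purpose of this note is to show that the double count behind the
Moon--Moser inequality is enough on its own. It also gives a better constant
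for a wider range of $n$.

\begin{theorem}
\label{main} Suppose that $r\geq s\geq2$ and $n\geq r^{4}$. Every graph
$G\neq T_{r}(n)$ of order $n$ with $k_{s}(G)\geq k_{s}(T_{r}(n))$ satisfies
\begin{equation}
\js_{r+1}(G)>\frac{n^{r-1}}{3r^{r+2}}. \label{new}
\end{equation}
\end{theorem}

This implies both versions of \eqref{old}, as well as the bound of
\cite{BoNi08} for $s=2$. As noted in \cite{BoNi10}, when $r$ divides $n$,
adding an edge to $T_{r}(n)$ gives jointsize $(n/r)^{r-1}$, so \eqref{new} is
within a factor of $3r^{3}$ of the truth.

The idea is as follows. The double count gives each vertex a weight, and the
average weight is at least about $k_{r}(G)$. A vertex can weigh more than
$k_{r}(G)$ only on account of the $(r+1)$-cliques containing it. But if the
jointsize is small, then every $(r+1)$-clique has a vertex of weight well below
$k_{r}(G)$, and such a vertex loses more than all the $(r+1)$-cliques through
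it can give back.

\section*{Preliminary results}

We need one known fact and two lemmas; all three are proved in the next
section. Throughout, $G$ is a graph of order $n$ and $k_{j}=k_{j}(G)$. Write
$d(P)$ for the number of common neighbors of a clique $P$. The sum of $d(P)$
over all $j$-cliques is $(j+1)k_{j+1}$, so if $k_{j}>0$ its average is
\[
a_{j}=a_{j}(G)=\frac{(j+1)k_{j+1}}{k_{j}}.
\]
For $j\geq2$, define the \emph{weight} of a vertex $v$ by
\[
w_{j}(v)=\sum_{P\subseteq\Gamma(v)}d(P),
\]
where $P$ runs over the $(j-1)$-cliques in $\Gamma(v)$.

Inequality \eqref{MM} below is due to Moon and Moser \cite{MoMo62}; see
Khad\v{z}iivanov and Nikiforov \cite{KhNi78} for a complete proof. Inequalities
\eqref{up} and \eqref{low} are the two halves of the usual proof, arranged by
vertices, and we shall need them separately.

\begin{fact}
\label{count} If $j\geq2$ and $k_{j}>0$, then
\begin{align}
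w_{j}(v) & \leq k_{j}+(j-1)\,k_{j}(G[\Gamma(v)])\quad\text{for every vertex }v,
\label{up}\\
\sum_{v}w_{j}(v) & \geq ja_{j-1}k_{j},\label{low}\\
(j-1)a_{j} & \geq ja_{j-1}-n. \label{MM}
\end{align}
\end{fact}

The first lemma disposes of the parameter $s$. Iterating \eqref{MM} for such a
purpose is a known device, used for instance in the proof of Theorem~3 of
\cite{BoNi07}. Here we apply it to $T_{r}(n)$ as well as to $G$, which takes
care of divisibility.

\begin{lemma}
\label{avg} Let $r\geq s\geq2$ and $n\geq r^{4}$, and set
\[
\varepsilon=\frac{1}{4(r+1)},\qquad x=\frac{n-\varepsilon}{r}.
\]
If $k_{s}(G)\geq k_{s}(T_{r}(n))$, then $k_{r}\geq x^{r}$ and $a_{r-1}\geq x$.
\end{lemma}

The second lemma finds a light vertex in each $(r+1)$-clique. The idea of
intersecting the neighborhoods of the vertices of such a clique goes back to
Erd\H{o}s \cite{Erd62,Erd69}; see also \cite{BoNi08}, and \cite{BoNi05}, where
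for $r=2$ it is combined with a bound on the sum of the squares of the degrees.
We intersect instead the families of $(r-1)$-cliques in these neighborhoods,
counting each clique $P$ with multiplicity $d(P)$.

\begin{lemma}
\label{light} Let $r\geq2$ and $J=\js_{r+1}(G)$. Every $(r+1)$-clique of $G$
contains a vertex $v$ with
\begin{equation}
w_{r}(v)\leq k_{r}-\frac{k_{r}}{r+1}+\frac{r}{2}\,nJ. \label{lt}
\end{equation}
\end{lemma}

\section*{Proofs}

\begin{proof}[Proof of Fact \ref{count}]
The weight $w_{j}(v)$ counts the pairs $(P,Q)$ in which $Q$ is a $j$-clique and
$P$ is a $(j-1)$-subset of $Q\cap\Gamma(v)$. A given $Q$ occurs in $j$ pairs if
$Q\subseteq\Gamma(v)$, in one pair if $|Q\cap\Gamma(v)|=j-1$, and in none
otherwise. This gives \eqref{up}. Next, with $P$ running over all
$(j-1)$-cliques, the Cauchy--Schwarz inequality yields
\[
\sum_{v}w_{j}(v)=\sum_{P}d(P)^{2}\geq\frac{(jk_{j})^{2}}{k_{j-1}}
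=ja_{j-1}k_{j},
\]
which is \eqref{low}. Since
$\sum_{v}k_{j}(G[\Gamma(v)])=(j+1)k_{j+1}=a_{j}k_{j}$, summing \eqref{up} over
$v$ and comparing with \eqref{low} gives \eqref{MM}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{avg}]
Put
\[
b=\frac{n-x}{r-1}=\frac{n}{r}+\frac{1}{4r(r^{2}-1)}.
\]
As $b>x$, for $0\leq j<r$ we have
\begin{equation}
n-jb=x+(r-1-j)b\geq(r-j)x>0. \label{pos}
\end{equation}
Call an index $j\in\{1,\ldots,r-1\}$ \emph{good} for a graph of order $n$ if
that graph has $k_{j}>0$ and $a_{j}\geq n-jb$. If $2\leq j<r$ and $j-1$ is
good, then so is $j$. Indeed, $a_{j-1}>0$ by \eqref{pos}, so $k_{j}>0$, and
\eqref{MM} gives
\[
(j-1)a_{j}\geq j\bigl(n-(j-1)b\bigr)-n=(j-1)(n-jb).
\]

If $t$ is the remainder of $n$ modulo $r$, then, since $n\geq r^{4}$, the
average degree of $T_{r}(n)$ is
\[
a_{1}(T_{r}(n))=n-\frac{n}{r}-\frac{t(r-t)}{rn}\geq n-\frac{n}{r}-\frac{r}{4n}
\geq n-b.
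\]
Hence all indices are good for $T_{r}(n)$. The identity
$s!\,k_{s}=na_{1}\cdots a_{s-1}$, applied to both $G$ and $T_{r}(n)$, now shows
that
\[
n\prod_{j=1}^{s-1}a_{j}(G)=s!\,k_{s}(G)\geq s!\,k_{s}(T_{r}(n))\geq
n\prod_{j=1}^{s-1}(n-jb).
\]
So some index $j\leq s-1$ is good for $G$, and therefore so are all of
$s-1,\ldots,r-1$. In particular $a_{r-1}\geq n-(r-1)b=x$, and by \eqref{pos},
\[
r!\,k_{r}=s!\,k_{s}\prod_{j=s}^{r-1}a_{j}\geq\prod_{j=0}^{r-1}(n-jb)\geq
r!\,x^{r},
\]
as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{light}]
Fix an $(r+1)$-clique $R$. For each $(r-1)$-clique $P$ of $G$, let $m(P)$ be
the number of vertices $v\in R$ with $P\subseteq\Gamma(v)$. The common
neighborhood of two vertices of $R$ contains at most $J$ cliques of order
$r-1$, so $\sum_{P}\binom{m(P)}{2}\leq\binom{r+1}{2}J$. Since $d(P)\leq n$, and
$m\leq1+\binom{m}{2}$ for every integer $m\geq0$, we get
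\[
\sum_{v\in R}w_{r}(v)=\sum_{P}m(P)d(P)\leq\sum_{P}d(P)+n\sum_{P}\binom{m(P)}{2}
\leq rk_{r}+\binom{r+1}{2}nJ.
\]
Thus a vertex of least weight in $R$ satisfies \eqref{lt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $w=w_{r}$ and $J=\js_{r+1}(G)$. By Lemma~\ref{avg} and \eqref{low}, we
have $k_{r}>0$ and
\begin{equation}
\sum_{v}w(v)\geq(n-\varepsilon)k_{r}. \label{total}
\end{equation}

First we check that $G$ contains an $(r+1)$-clique. This follows from Zykov's
theorem \cite{Zyk49}, but it can also be read off from \eqref{total}. Suppose
there is no such clique. Then each $r$-clique $Q$ contributes to
$\sum_{v}w(v)$ the number of vertices with exactly $r-1$ neighbors in $Q$. As
$\varepsilon<1$, this number is $n$ for some $Q$. The common neighborhoods of
the $(r-1)$-subsets of this $Q$ are then $r$ nonempty independent sets that
partition $V(G)$. Let $n_{1},\ldots,n_{r}$ be their sizes, and let $\sigma_{i}$
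be the $i$th elementary symmetric polynomial, with $\sigma_{0}=1$. We have
$k_{s}(G)\leq\sigma_{s}(n_{1},\ldots,n_{r})$, with equality only if $G$ is
complete $r$-partite. Moreover, if, say, $n_{1}\geq n_{2}+2$, then moving a
vertex from the first class to the second increases $\sigma_{s}$ by
$(n_{1}-n_{2}-1)\sigma_{s-2}(n_{3},\ldots,n_{r})>0$. Since $G\neq T_{r}(n)$, it
follows that $k_{s}(G)<k_{s}(T_{r}(n))$, a contradiction.

Now let $L$ be the set of vertices satisfying \eqref{lt}. By
Lemma~\ref{light}, $L$ meets every $(r+1)$-clique; in particular, $|L|\geq1$.
If $v\notin L$, then every $(r+1)$-clique through $v$ contains an edge from $v$
to $L$, so $k_{r}(G[\Gamma(v)])\leq|L|J$. Hence, by \eqref{up},
\[
w(v)\leq k_{r}+(r-1)|L|J\qquad\text{for }v\notin L.
\]
Adding these bounds to the bounds \eqref{lt} for $v\in L$, and using
\eqref{total}, we obtain
\[
(n-\varepsilon)k_{r}\leq nk_{r}+|L|\left(-\frac{k_{r}}{r+1}+\frac{r}{2}\,nJ
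+(r-1)nJ\right).
\]
As $|L|\geq1$, this gives
\begin{equation}
\frac{3r-2}{2}\,nJ\geq\frac{k_{r}}{r+1}-\frac{\varepsilon k_{r}}{|L|}
\geq\frac{3k_{r}}{4(r+1)}. \label{rel}
\end{equation}
Finally, by Lemma~\ref{avg} and Bernoulli's inequality,
\[
k_{r}\geq\left(1-\frac{r\varepsilon}{n}\right)\left(\frac{n}{r}\right)^{r}
>\left(1-\frac{1}{4n}\right)\left(\frac{n}{r}\right)^{r}
>\frac{3r-2}{3r}\left(\frac{n}{r}\right)^{r}.
\]
Substituting this into \eqref{rel}, we conclude that
\[
J>\frac{n^{r-1}}{2(r+1)r^{r+1}}\geq\frac{n^{r-1}}{3r^{r+2}},
\]
and the theorem is proved.
\end{proof}

Bollob\'{a}s and Nikiforov \cite{BoNi10} asked for the best coefficient of
$n^{r-1}$ in \eqref{old} when $r$ and $s$ are fixed and $n\rightarrow\infty$.
For $r=2$ it is $1/6$, by a theorem of Edwards and of Khad\v{z}iivanov and
Nikiforov (see \cite{BoNi05}). Theorem~\ref{main} places it between
$r^{-r-2}/3$ and $r^{-r+1}$ in general. It would be interesting to know whether
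it is at least $cr^{-r+1}$ for an absolute constant $c>0$.

\end{document}
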